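# A Characterization of the Functions Generated by the General Purpose Analog Computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bournez, Graça and Pouly extended Shannon's General Purpose Analog Computer (GPAC) to functions of several variables, and introduced the class GVAL[poly] of functions generated with polynomially bounded signals. A generable function can be added to the GPAC as a new unit without enlarging the set of outputs. We prove the converse. An arbitrary function of several variables, not even assumed continuous, is generable if and only if it maps generable curves to generable functions. Likewise, a function on $\mathbb R^d$ belongs to GVAL[poly] if and only if it preserves the curves of GVAL[poly].

The proofs rest on two finiteness theorems. First, generability is local: if a function is generated by some polynomial system near each point, then a single system generates it on the whole domain. This gives an exact form of Shannon's theorem on arbitrary domains. Second, an analytic function belongs to GVAL[poly] as soon as all its derivatives are polynomials in finitely many polynomially bounded functions. Moreover, the system can always be taken with rational coefficients, and with variables that are rational functions of the inputs and of the derivatives of the output.

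## 1. Introduction

The GPAC of Shannon (1941) is an idealized Differential Analyzer: a circuit of constants, adders, multipliers and integrators. In the form given to it by Graça and Costa (2003), its outputs are the components of solutions of polynomial differential equations $y'=p(y)$. They are called *generable* functions.

Shannon stated that these are the differentially algebraic functions. After the corrections of Pour-El (1974) and of Lipshitz and Rubel (1987), what is known is that a differentially algebraic function is generable *on some subinterval*. This does not say which functions are generable on a prescribed domain, nor how large the signals must be.

Bournez, Graça and Pouly (2017a) made two additions to the model. They defined generable functions of several variables through systems $J_y=p(y)$, and they measured resources by the growth of $y$. Their class GVAL[poly] is the basic tool in their characterization of polynomial time by differential equations (Bournez et al., 2017b). They justify the multivariate definition by composition: when a generable function is fed with GPAC outputs, the result is again a GPAC output.

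This leaves open whether the definition captures *all* the units that can be added to the machine for free. We show that it does, with or without resource bounds.

**Theorem 1 (Generable functions).** *Let $D\subseteq\mathbb R^d$ be open and connected, and let $f:D\to\mathbb R$ be any function. The following are equivalent.*

1. *$f$ is generable.*
2. *$f\circ\gamma$ is generable for every generable $\gamma:\mathbb R\to D$.*
3. *Every point of $D$ has a neighbourhood on which $f$ is generable.*
4. *$f$ is analytic, differentially algebraic, and well-posed at every point of $D$.*

Well-posedness (Definition 6) means that $f$ can be deformed near the point, among the solutions of its own differential equations, with the full number of parameters. No uniformity is assumed in (2), (3) or (4).

**Theorem 2 (Polynomially bounded generable functions).** *Let $f:\mathbb R^d\to\mathbb R$ be any function. The following are equivalent.*

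1. *$f\in\mathrm{GVAL[poly]}$.*
2. *$f\circ\gamma\in\mathrm{GVAL[poly]}$ for every $\gamma:\mathbb R\to\mathbb R^d$ in $\mathrm{GVAL[poly]}$.*
3. *$f$ is analytic, and there are finitely many polynomially bounded functions $y_i:\mathbb R^d\to\mathbb R$, possibly discontinuous, such that $f$ and each of its partial derivatives is a polynomial in the $y_i$.*
4. *$f$ is a component of a polynomially bounded solution of a system $J_z=p(z)$ with rational coefficients, where each $z_i$ is a rational function, over $\mathbb Q$, of $x$ and the derivatives of $f$.*

Testing a function on curves is a classical idea. It detects smoothness (Boman, 1967), but not analyticity: a function that is analytic along every analytic curve may be discontinuous (Bierstone et al., 1991). Analyticity can be tested on surfaces (Bochnak et al., 2020). Generable functions thus behave better than analytic ones in this respect.

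Generable functions are also known as Noetherian functions (Gabrielov and Khovanskii, 1998) and, as power series, as CDF series (Bergeron and Reutenauer, 1990). Binyamini (2024) shows by an arithmetic argument that $(e^z-1)/z$ is not Noetherian at $0$. In control theory, polynomial realizations are described by finitely generated algebras closed under derivation (Bartosiewicz, 1988), and minimal rational realizations are built from the derivatives of the output (Němcová and van Schuppen, 2010). Such a rational realization may have poles on the trajectory, and its size is not controlled. These are the two difficulties we have to overcome.

The paper is organized as follows:

- Section 2 defines generable and well-posed functions.
- Section 3 proves that generability is local. The key step is a uniform bound on multiplicities at well-posed points.
- Section 4 shows that generability can be tested on curves, and proves Theorem 1.
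- Section 5 deals with polynomial bounds, and proves Theorem 2.
- Section 6 draws the consequence for constants.

### 1.1. Notations

We write $\|\cdot\|$ for the infinity norm, $\langle x\rangle=2+\|x\|$, $J_y$ for the Jacobian matrix, and $\partial^\alpha$ for partial derivatives, $\alpha\in\mathbb N^d$. A function is *polynomially bounded* if it is bounded by some $\langle x\rangle^m$. A ring is *differential* if it is stable under $\partial_1,\dots,\partial_d$. The set $D$ is always open and connected.

## 2. Generable and well-posed functions

### 2.1. Definitions

**Definition 3 (Generable function).** A function $f:D\to\mathbb R^e$ is *generable* if its components are among those of a $C^1$ solution $y:D\to\mathbb R^N$ of $J_y=p(y)$, where $p$ is a matrix of real polynomials. It belongs to GVAL[poly] if $y$ can be chosen polynomially bounded.

We thus allow arbitrary real constants until Section 6, and "generable" imposes no growth condition at the boundary of $D$. Generable functions are analytic, and both classes are closed under composition (Bournez et al., 2017a). Clearly, a scalar function is generable if and only if it lies in a finitely generated differential algebra of analytic functions on $D$.

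For an analytic $f:D\to\mathbb R$, put
$$A_l=\mathbb R[x,\ \partial^\alpha f:|\alpha|\le l],\qquad A=\bigcup_l A_l,\qquad L=\operatorname{Frac}A .$$
These rings do not change if we shrink $D$.

**Definition 4 (Differentially algebraic function).** We say that $f$ is *differentially algebraic of order $n$* if $L$ has finite transcendence degree $n$ over $\mathbb R(x)$. A *solution* (for $f$) is a holomorphic function $g$ satisfying every polynomial relation that holds between $x$ and the derivatives of $f$. We write $a[g]$ for the result of substituting $g$ for $f$ in $a\in A$.

**Lemma 5 (Generic jets).** *Let $f$ be differentially algebraic of order $n$. There are $l_0$, derivatives $w_1,\dots,w_n$ of $f$ of order at most $l_0$, and $0\ne S\in A_{l_0}$, such that $A[1/S]=A_{l_0}[1/S]$ and this ring is étale over $\mathbb R[x,w]$.*

*Proof.* Take a transcendence basis $w$ among the derivatives, and take $l_0$ larger than their orders. The field $\operatorname{Frac}A_{l_0}$ is finite over $\mathbb R(x,w)$ and contains the $\partial_jw_i$. Differentiating minimal polynomials shows that it is differential. Let $S$ be a common denominator of the first derivatives of the generators of $A_{l_0}$, enlarged so as to remove the non-étale locus. ∎

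Let $X$ be the smooth variety of complex points of $\operatorname{Spec}A[1/S]$. The $\partial_j$ are commuting vector fields on $X$, and $(x,w)$ are local coordinates everywhere. A solution $g$ with $S[g](x)\ne0$ has a *jet* $jg(x)\in X$, which determines its germ at $x$.

**Definition 6 (Well-posedness).** A *full family* on a connected open set $\Omega\subseteq\mathbb C^d$ is a function $F(x,u)$, holomorphic for $x\in\Omega$ and $u$ near $0\in\mathbb C^n$, such that:

- $F(\cdot,0)$ extends $f$;
- each $F(\cdot,u)$ is a solution;
- the $n$ functions $\frac{\partial F}{\partial u_i}(\cdot,0)$ are linearly independent over $\mathbb C$.

We say that $f$ is *well-posed* at $x_0\in D$ if there is a full family on a neighbourhood of $x_0$.

This is related to the "domain of generation" of Pour-El (1974) and to the parameter count in the Painlevé test. By the Frobenius theorem, $f$ is well-posed wherever $S\ne0$.

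**Example 7 (An ill-posed function).** The function $\sin(t)/t$ has order $1$, and its solutions are the functions $\sin(t+c)/t$. Only two of them are holomorphic at $0$. By Theorem 1, it is not generable on any interval containing $0$.

**Lemma 8 (Jacobian of a full family).** *Let $F$ be a full family and $W=\det(\partial w_j[F]/\partial u_i)$. If $S[F](x_1,0)\ne0$ then $W(x_1,0)\ne0$, so $jF$ is a local biholomorphism at $(x_1,0)$. Moreover $\partial_jW=h_j[F]\,W$, where $h_j\in A[1/S]$ does not depend on $F$.*

*Proof.* Suppose that a constant combination $\eta$ of the $\partial/\partial u_i$ kills all the $w_j[F]$ at $(x_1,0)$. As $(x,w)$ are local coordinates on $X$, it kills every $\partial^\alpha F$ there. Hence $\eta F(\cdot,0)=0$, and $\eta=0$. The last claim is Liouville's formula, with $h_j=\sum_i\partial(\partial_jw_i)/\partial w_i$. ∎

### 2.2. Models

In this subsection $L$ is any finitely generated extension of a field $\mathbb K\subseteq\mathbb R$, equipped with $\mathbb K$-derivations $\partial_j$. A *model* is a normal quasi-projective $\mathbb K$-variety $Y$ with function field $L$. A scheme-theoretic point of $Y$ is *good* if its local ring is differential. It is *real* if its residue field is formally real.

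**Lemma 9 (From models to polynomial systems).** *Every model $Y$ has an affine open subset which consists of good points and contains all real good points. Its coordinate ring $B(Y)$ is a finitely generated differential algebra.*

*Proof.* The good points form an open set. Its complement in a projective closure $\overline Y$ is defined by forms $q_i$ of one positive degree. Remove the hypersurface $\sum q_i^2=0$ from $\overline Y$. ∎

**Lemma 10 (Recognizing good points).** *Let $Y$ be an affine model, $N$ a normal complex space of pure dimension $\dim Y$, and $\Phi:N\to Y(\mathbb C)$ holomorphic. Suppose that $\nu\in N$ is isolated in its fibre, and that the pullback of $\partial_jb$ is holomorphic at $\nu$ for all $b\in\mathbb K[Y]$ and all $j$. Then the point of $Y$ underlying $\Phi(\nu)$ is good.*

*Proof.* Near $\nu$, the map $\Phi$ is finite. Its target is locally irreducible and of the same dimension, so $\Phi$ is open (Grauert and Remmert, 1984, Chapter 3). Hence $\partial_jb$ is bounded near $\Phi(\nu)$, and it is regular there by normality. ∎

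## 3. Generability is a local property

**Proposition 11 (Generable implies well-posed).** *A generable function is differentially algebraic and well-posed at every point. If $d=1$, it has a full family on a neighbourhood of any compact interval of $D$.*

*Proof.* Include $x$ among the components of $y$. Then $A\subseteq\mathbb R[y]$, so $f$ is differentially algebraic. Let $Z$ be the complex Zariski closure of $y(D)$. It is irreducible, the $\partial_j$ are commuting vector fields on it, and $y(U)$ is Zariski dense in it for every nonempty open $U\subseteq D$.

Local flows preserve the singular locus of $Z$, so $y(x_0)$ is a smooth point for every $x_0$. Choose local coordinates $(x,v)$ there, in which $\partial_j=\partial/\partial x_j$ and $y(x)=(x,0)$. Let $F(x,v)$ be the regular function $f$ on $Z$, written in these coordinates. Each $F(\cdot,v)$ is a solution.

At $(x,v)$, the differentials of the elements of $A$ span a space of dimension
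$$d+\dim\operatorname{span}\Big\{\tfrac{\partial F}{\partial v_i}(\cdot,v)\Big\},$$
which does not depend on $x$. This dimension is $d+n$ on a dense Zariski open set, and that set contains some $(x,0)$. Restricting $v$ to a suitable $n$-dimensional subspace gives a full family.

For $d=1$, solutions with nearby initial values exist on a common complex neighbourhood of any compact interval. This gives the last claim. ∎

The difficulty in the converse is that $D$ is not compact, and a differentially algebraic function may degenerate more and more. For example, $\exp\int_0^t\pi s^2\cot(\pi s)\,ds$ extends to an entire function with a zero of order $k^2$ at each integer $k$. We show that well-posedness excludes this kind of behaviour. The tool is a variant of Sard's theorem for generalized critical values (compare Kurdyka et al., 2000).

**Lemma 12 (Critical values).** *Let $g,g_1,\dots,g_r,\lambda_1,\dots,\lambda_r$ be rational functions on an irreducible complex variety, with $dg=\sum\lambda_j\,dg_j$. Only finitely many numbers are limits of $g$ along sequences on which $g_j\to0$ and the $\lambda_j$ stay bounded.*

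*Proof.* Let $T\subseteq\mathbb C^{2r+1}$ be the closure of the image of $(g,g_j,\lambda_j)$. The form $dg-\sum\lambda_j\,dg_j$ vanishes on a resolution of $T$, hence on the smooth part of every subvariety of $T$. So $g$ is constant on each irreducible component of $T\cap\{g_1=\dots=g_r=0\}$. ∎

**Proposition 13 (Uniform multiplicity bound).** *Let $f$ be differentially algebraic. There is $m$ such that, for every $x_0\in D$ and every full family near $x_0$, the Jacobian $W(\cdot,0)$ vanishes to order at most $m$ at $x_0$.*

*Proof.* Suppose that there are points $x_k$, with full families $F_k$ whose Jacobians $W_k$ have orders $m_k\to\infty$. A generic vector $e$ is such that, for all $k$, the function $s\mapsto W_k(x_k+se,0)$ has order $m_k$ and $S(x_k+se)\not\equiv0$. On $X\times\mathbb C^*$, with last coordinate $s$, put
$$\theta=s\Big(\sum_je_j\partial_j+\frac\partial{\partial s}\Big),\qquad g=s\sum_je_jh_j .$$

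Let $C_k$ be the arc $s\mapsto(jF_k(x_k+se,0),s)$, for small $s\ne0$. By Lemma 8, the map $(x,u,s)\mapsto(jF_k(x+se,u),s)$ gives local coordinates along $C_k$, in which
$$\theta=s\frac{\partial}{\partial s},\qquad g=\theta\log W_k(x+se,u).$$
Along $C_k$, as $s\to0$, we therefore have $g\to m_k$ and $\theta^jg\to0$ for $j\ge1$.

The coordinate fields $\partial/\partial x_j$ and $\partial/\partial u_i$, together with $\theta$, form a frame commuting with $\theta$. For any constant combination $\eta$ of them,
$$\eta g=\theta(\eta W_k/W_k).\tag{1}$$
Along $C_k$, this is a Laurent series in $s$ *without constant term*.

Let $V\subseteq X\times\mathbb C^*$ be a minimal Zariski closed set containing infinitely many $C_k$, and discard the other arcs. Then $V$ is irreducible, $\theta$ is tangent to $V$, and each proper closed subset of $V$ contains finitely many arcs. Take the least $r$ for which there is a relation
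$$\sum_{j=0}^rc_j\,d(\theta^jg)=0\quad\text{on }V,\qquad c_j\in\mathbb C(V),\quad c_r=1.\tag{2}$$
For large $k$, the arc $C_k$ lies in the smooth part of $V$, the $c_j$ are regular on it, and the $d(\theta^jg)$ with $j<r$ are independent on $V$ at its points.

If $\eta$ is tangent to $V$ at one point of $C_k$, it is tangent along all of $C_k$. By (2), $\eta g$ then solves the linear equation $\sum c_j\theta^j\psi=0$ along $C_k$. By the independence of the differentials, every solution arises in this way.

By (1), this equation has a basis of solutions that are meromorphic at $s=0$, with distinct *nonzero* orders. By Fuchs's theorem, the $c_j$ are holomorphic at $s=0$, and these orders are the roots of $\sum c_j(0)\lambda^j$. Hence $c_0(0)\ne0$.

So $dg=-\sum_{j\ge1}(c_j/c_0)\,d(\theta^jg)$, with coefficients that are bounded along $C_k$ for each large $k$. By Lemma 12, the $m_k$ take finitely many values, a contradiction. ∎

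**Proposition 14 (Well-posed implies generable).** *A differentially algebraic function that is well-posed at every point of $D$ is generable on $D$.*

*Proof.* Let $l=l_0+m$, with $m$ from Proposition 13, and let $Y$ be the normalization of $\operatorname{Spec}A_l$. Fix $x_0\in D$ and a full family $F$ near it.

Let $\eta\ne0$ be a constant combination of the $\partial/\partial u_i$. If $\eta F(\cdot,0)$ vanished to order greater than $l$ at $x_0$, then every $\eta w_j[F](\cdot,0)$ would vanish to order greater than $m$, and so would $W(\cdot,0)$. Hence $(x,u)\mapsto(x,\partial^\alpha F)_{|\alpha|\le l}$ is an immersion at $(x_0,0)$.

The injective differential homomorphism $a\mapsto a[F]$ extends to $L$, with values in meromorphic germs. For $b\in\mathbb R[Y]$, the germ $b[F]$ is integral over the holomorphic germs, hence holomorphic. In particular, $b$ is analytic at $x_0$.

These germs define a map $\Phi:(\mathbb C^{d+n},(x_0,0))\to Y(\mathbb C)$ to which Lemma 10 applies. So the real point $\Phi(x_0,0)$ is good. Each element of $B(Y)$ is therefore a quotient of elements of $\mathbb R[Y]$ whose denominator does not vanish at $x_0$.

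As $x_0$ was arbitrary, $B(Y)$ is a finitely generated differential algebra of analytic functions on $D$. It contains $f$. ∎

For algebraic functions ($n=0$), well-posedness is automatic, and the normalization argument is that of Artin and Mazur (1965).

## 4. Testing generability on curves

In this section, $f:D\to\mathbb R$ is any function with the following property:

> (H) $f\circ\gamma$ is generable whenever $\gamma:\mathbb R\to D$ is generated by a system with a bounded solution.

If $\gamma$ is generable near a compact interval and maps it into $D$, then $f\circ\gamma$ is generable on the interior of that interval. To see this, parametrize the interior by an affine function of $\tanh$, apply (H), and compose with the inverse parametrization.

**Lemma 15 (A starting point).** *There is a ball on which $f$ is analytic and differentially algebraic.*

*Proof.* The function $f$ is analytic in each variable separately. Such a function is analytic outside a closed nowhere dense set (Saint Raymond, 1990; Siciak, 1990; Błocki, 1992), hence on some ball.

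Fix $j$. On each segment of the ball parallel to the $j$-th axis, $f$ is generable. So some finite set of distinct monomials in $f,\partial_jf,\partial_j^2f,\dots$ is linearly dependent on the segment, and its Wronskian vanishes there. There are countably many such Wronskians, so one of them vanishes on the whole ball.

This Wronskian is a nonzero differential polynomial. Differentiating a minimal relation, we get $\partial_j^{k_j+1}f\in\mathbb R(f,\dots,\partial_j^{k_j}f)$ for some $k_j$. The field generated by $x$ and the $\partial^\alpha f$ with $\alpha_j\le k_j$ for all $j$ is then differential, so it equals $L$. ∎

From now on, "solution" refers to the restriction of $f$ to this ball. Fix a real point $x_1$ of the ball, and $\rho>0$, such that $f$ extends holomorphically, with $S\neq0$, to the complex polydisc $\|x-x_1\|<3\rho$.

The next lemma gives curves along which the differential equations of $f\circ\gamma$ cannot tell $\gamma$ from its translates.

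**Lemma 16 (Curves with monodromy).** *For every $x_0\in D$, there is a generable $\gamma:\mathbb R\to\mathbb R^d$ with $\gamma([-1,2])\subseteq D$, $\|\gamma(0)-x_1\|<\rho$ and $\gamma(1)=x_0$, and with the following property. For every solution $g$ for $f$ and every $v\in\mathbb C^d$, the function $g(\gamma(t)+v)$, wherever it is defined, is a solution for $\phi=f\circ\gamma$.*

*Proof.* Take a polynomial curve $\beta$ with $\beta([-1,2])\subseteq D$, $\beta(0)=x_1$ and $\beta(1)=x_0$. Choose $\varepsilon$ such that $\|\beta(t)-x_1\|<\rho$ for complex $|t|\le\varepsilon$. Choose $2d$ distinct numbers $\varepsilon_{jk}\in(0,\varepsilon)$, and put
$$\gamma_j(t)=\beta_j(t)+\delta\sum_{k=1}^2\sqrt k\,\Big(\arctan\frac t{\varepsilon_{jk}}-\arctan\frac1{\varepsilon_{jk}}\Big).$$

For each $(j,k)$, fix a loop based at $0$ in $|t|<\varepsilon$ that encircles the branch point $i\varepsilon_{jk}$ and no other. Take $\delta>0$ so small that $3\pi\delta<\rho$, that $\gamma([-1,2])\subseteq D$, and that $\|\gamma-\beta\|<\rho$ along these loops, run once in either direction.

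Let $\mathcal V$ be the set of real $v$ with $\|v\|<\rho$ such that the germ of $f(\gamma(t)+v)$ at $t=0$ is a solution for $\phi$. It contains $0$. Analytic continuation preserves solutions, and continuation along a loop adds $\pm\sqrt k\,\pi\delta$ to $v_j$. So $\mathcal V$ is closed under these moves, as long as the norm stays below $\rho$. Since $\sqrt2$ is irrational, $\mathcal V$ contains a dense subset of $[0,\pi\delta]^d$.

Let $P$ be a differential polynomial, with coefficients in $\mathbb R[t]$, that vanishes on $\phi$. Since $\gamma'$ is rational, the chain rule gives an identity
$$P[g(\gamma+v)](t)=\sum_\mu r_\mu(t)\,a_\mu[g](\gamma(t)+v),$$
valid for all $g$ and $v$. Here the $r_\mu\in\mathbb R(t)$ are linearly independent and the $a_\mu$ are differential polynomials.

For $g=f$, this expression vanishes for all $v\in\mathcal V$, hence for all small $(t,v)$. Since $t$ and $\gamma(t)+v$ vary independently, every $a_\mu[f]$ is zero. So every $a_\mu[g]$ is zero when $g$ is a solution. ∎

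**Proposition 17 (Curves suffice).** *Under (H), $f$ is analytic, differentially algebraic, and well-posed at every point of $D$.*

*Proof.* Fix $x_0\in D$, and take $\gamma$ and $\phi$ as in Lemma 16. By Proposition 11, $\phi$ has a full family $\Psi(t,p)$ on a neighbourhood of $[0,1]$. Choose a small $t_1>0$ at which the element $S$ attached to $\phi$ does not vanish. Let $G(x,u)$ be a full family for $f$ near $\gamma(t_1)$.

The functions $t\mapsto G(\gamma(t)+v,u)$ are solutions for $\phi$, and their jets at $t_1$ are close to that of $\phi$. By Lemma 8, there is a holomorphic map $p(v,u)$ with $p(0,0)=0$ such that
$$G(\gamma(t)+v,u)=\Psi(t,p(v,u))\qquad\text{for }t\text{ near }t_1 .$$

Call the right-hand side $H(t,v,u)$. It is holomorphic near $[0,1]\times\{(0,0)\}$. Two facts hold near $t_1$, and hence along all of $[0,1]$:

- $H(t,\cdot,u)$, as a function of $x=\gamma(t)+v$, satisfies the relations of $f$;
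- $\partial_tH=\gamma'(t)\cdot\nabla_vH$.

Put $F(x,u)=H(1,x-x_0,u)$. By the first fact, each $F(\cdot,u)$ is a solution. By the second, a linear relation between the $\frac{\partial F}{\partial u_i}(\cdot,0)$ would propagate from $t=1$ back to $t=t_1$, where there is none.

Finally, let $v$ be small and real. The function $f(\gamma(t)+v)$ is generable, hence analytic on $[0,1]$, and it equals $H(t,v,0)$ near $t_1$. Therefore $f(x_0+v)=F(x_0+v,0)$. So $f$ is analytic at every point $x_0$, it is differentially algebraic on $D$, and $F$ is a full family near $x_0$. ∎

*Proof of Theorem 1.* Condition (1) implies (2) by composition, and it trivially implies (3). Condition (2) implies (4) by Proposition 17, and (3) implies (4) by Proposition 11. Finally, (4) implies (1) by Proposition 14. ∎

**Remark 18 (Polynomial curves do not suffice).** Extend $x_1^3/(x_1^2+x_2^2)$ by $0$ at the origin. Along every polynomial curve it is a rational function without real poles, and so belongs to GVAL[poly]. It is not even differentiable.

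## 5. Polynomially bounded generable functions

In this section, $f$ is analytic on $\mathbb R^d$ and $\mathbb K\subseteq\mathbb R$ is a *countable* field. We form $A_l$, $A$ and $L$ with coefficients in $\mathbb K$ instead of $\mathbb R$, and we assume that $L$ is finitely generated over $\mathbb K$.

### 5.1. Valuations at infinity

Call $x\in\mathbb R^d$ *generic* if no nonzero element of $A$ vanishes at $x$. Generic points are dense, because $A$ is countable.

Fix a nonprincipal ultrapower $\mathbb R^*$ of $\mathbb R$ indexed by $\mathbb N$. A sequence $\mathbf x$ of generic points embeds $L$ into $\mathbb R^*$ by evaluation. It also defines the valuation ring
$$\mathcal O_{\mathbf x}=\{\xi\in\mathbb R^*:|\xi|\le\langle\mathbf x\rangle^m\text{ for some }m\in\mathbb N\},$$
whose residue field is an ordered field containing $\mathbb R$. We say that $\mathcal O_{\mathbf x}$ *contains* a subring of $L$ if it contains the image of that subring.

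**Lemma 19 (Compactness).** *Let $R_1,R_2,\dots$ be subalgebras of $L$, each with a chosen finite set of generators. Suppose that every $\mathcal O_{\mathbf x}$ contains some $R_i$. Then there is $m$ such that, at every generic $x$, the generators of one of $R_1,\dots,R_m$ are bounded by $\langle x\rangle^m$.*

*Proof.* Otherwise, choose a counterexample $x_m$ for each $m$. For $\mathbf x=(x_m)$, the ring $\mathcal O_{\mathbf x}$ contains no $R_i$. ∎

**Lemma 20 (Removing hidden variables).** *Let $L_0$ be a finitely generated extension of $\mathbb K$, and let $\mathcal O\supseteq\mathbb K$ be a valuation ring of an extension of $L_0$. If $R\subseteq\mathcal O$ is a finitely generated algebra, then $R\cap L_0$ lies in a finitely generated subalgebra of $\mathcal O\cap L_0$.*

*Proof.* Let $V=\mathcal O\cap L_0$. The $V$-algebra $V[R]$ is torsion-free, hence flat. It is faithfully flat because it lies in $\mathcal O$. A flat algebra of finite type over a domain is finitely presented (Raynaud and Gruson, 1971, I.3.4.7).

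So the presentation descends to a faithfully flat algebra over a finitely generated $R_0\subseteq V$ (Grothendieck, 1966, 8.10.5 and 11.2.6). We may assume $\operatorname{Frac}R_0=L_0$. The descended algebra is torsion-free, so it equals $R_0[R]$. Faithful flatness gives $R_0[R]\cap L_0=R_0$. ∎

### 5.2. Crossing a hypersurface

The next lemma produces good points from a finitely generated algebra that is not closed under derivation.

**Lemma 21 (Extension).** *Let $A'\subseteq R'\subseteq L$, where $A'$ is a differential algebra with fraction field $L$, and $R'$ is finitely generated and normal. Let $s\in A'$ be such that $A'[1/s]$ is finitely generated and the $\partial^\alpha s$ generate the unit ideal of $A'$. Let $\mathfrak p\in\operatorname{Spec}R'$. Then, for every sufficiently large finitely generated $A''\subseteq A'$, the image of $\mathfrak p$ in the normalization $Y$ of $\operatorname{Spec}A''$ is good.*

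*Proof.* Let $Z$ be the space of complex points of $\operatorname{Spec}R'$, and let $z_0\in Z$ lie over $\mathfrak p$. Let $M$ be the space of complex points of the normalization of $\operatorname{Spec}A'[1/s]$. Derivations extend to the normalization of a finitely generated domain in characteristic zero (Seidenberg, 1966). So the $\partial_j$ have commuting local flows on $M$.

*Step 1: solutions parametrized by $Z$.* For $a\in A'$, consider
$$a(v,z)=\sum_\alpha(\partial^\alpha a)(z)\,\frac{v^\alpha}{\alpha!}.$$
There is a compact set $\Gamma\subseteq Z\setminus\{s=0\}$ such that $|q|\le\max_\Gamma|q|$ on a fixed neighbourhood of $z_0$, for all $q\in R'$. Indeed, take a finite map of $Z$ onto an affine space. Apply the maximum principle over parallel discs whose boundaries avoid the image of $\{s=0\}$.

The flows on $M$ starting from the image of $\Gamma$ exist for a uniform time. So Cauchy's estimates hold for the coefficients $\partial^\alpha a\in R'$ on $\Gamma$, and therefore near $z_0$. All the series $a(v,z)$ thus converge on one product $\Delta\times U$, where $\Delta$ is a polydisc and $U$ is a connected neighbourhood of $z_0$.

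Where $s(v,z)\ne0$, these series define a map to $\operatorname{Spec}A'[1/s]$. By normality of $\Delta\times U$, it lifts to a holomorphic map $\Lambda$ into $M$, and each $\Lambda(\cdot,z)$ follows the flows. If $b\in L$ is integral over $A'$, then $b\circ\Lambda$ is locally bounded. It therefore extends holomorphically to $\Delta\times U$, with value $b(z)$ at $v=0$.

*Step 2: all nearby solutions extend.* By hypothesis, $s(\cdot,z_0)\not\equiv0$. After a linear change of $v$, there is a small circle $\{|v_1|=r,\ v_2=\dots=v_d=0\}$ on which it has no zero. Let $v^0$ be a point of this circle, and $\nu_0=\Lambda(v^0,z_0)$.

For $\nu$ in a small connected neighbourhood $N$ of $\nu_0$ in $M$, follow the flows along the circle, starting from $\nu$ at $v=v^0$. Consider two conditions on $\nu$:

- the resulting map is single-valued near the circle;
- for every $b$ integral over $A'$, the negative Laurent coefficients in $v_1$ of $b$ along this map vanish.

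These conditions are holomorphic identities in $\nu$. By Step 1, they hold at $\nu=\Lambda(v^0,z)$ for $z$ near $z_0$. At a generic $z$, the map $z\mapsto\Lambda(v^0,z)$ is a local biholomorphism, being the birational map $Z\dashrightarrow M$ followed by flows. So the conditions hold on an open subset of $N$, and hence on all of $N$.

Thus each such $b$ gives a function $\hat b(v,\nu)$, holomorphic for $v$ near the closed disc bounded by the circle and for $\nu\in N$. The map $b\mapsto\hat b$ is an injective homomorphism, and its extension to $L$ turns $\partial_j$ into differentiation in $v$.

*Step 3: conclusion.* Define $\Phi:N\to Y(\mathbb C)$ by $b(\Phi(\nu))=\hat b(0,\nu)$. Then $\Phi(\nu_0)$ is the image of $z_0$.

Suppose that $\hat a(0,\nu)=\hat a(0,\nu_0)$ for all $a\in A'$. Since $A'$ is differential, the Taylor series in $v$ agree. Evaluating at $v^0$ gives $a(\nu)=a(\nu_0)$ for all $a\in A'$, which leaves finitely many possibilities for $\nu$.

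The local ring of $N$ at $\nu_0$ is Noetherian, so finitely many of these equations already isolate $\nu_0$. As soon as $A''$ contains the corresponding elements $a$ and has fraction field $L$, Lemma 10 applies to $\Phi$. ∎

### 5.3. Building the system

A *chart* is a finitely generated subalgebra of $L$ that contains $A$. It need not be differential.

**Proposition 22 (From charts to a polynomial system).** *Suppose that every $\mathcal O_{\mathbf x}$ contains a chart. Then there is a finitely generated differential algebra $B$, with $A\subseteq B\subseteq L$, whose elements are analytic and polynomially bounded on $\mathbb R^d$.*

*Proof.* *Step 1: finitely many charts.* There are countably many charts. By Lemma 19, every $\mathcal O_{\mathbf x}$ contains one of a finite list $R_1,\dots,R_r$. Write $R_i=\mathbb K[a/b_i:a\in E_i]$, where $E_i\subseteq A\setminus\{0\}$ is finite and $b_i\in E_i$. Let $E=\bigcup E_i$.

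By Noetherianity, there is $l_0$ such that, in each $R_i$ and for each $a\in E$, the ideal generated by all the derivatives of $a$ is generated by those of order at most $l_0$. We may assume $\operatorname{Frac}A_{l_0}=L$. Put $N_a=\max_{|\alpha|\le l_0}|\partial^\alpha a|$. By Lemma 19 and continuity, there is $m$ such that
$$|\partial^\alpha a(x)|\le\langle x\rangle^mN_a(x)\qquad(|\alpha|=l_0+1,\ a\in E,\ x\in\mathbb R^d).\tag{3}$$

*Step 2: moving to a nearby point.* We claim that there is $m'$ such that every generic $x$ has a generic $x'$, with $\|x'-x\|\le1$, satisfying
$$\langle x\rangle^{-m'}N_a(x)\le|a(x')|\le3N_a(x)\qquad(a\in E).\tag{4}$$

Let $\varepsilon=\langle x\rangle^{-M}$ with $M$ large. By (3) and Gronwall's lemma, $N_a(x+\varepsilon v)\le2N_a(x)$ for $\|v\|\le1$. So $a(x+\varepsilon v)$ differs from its Taylor polynomial of degree $l_0$ in $v$ by $O(\langle x\rangle^m\varepsilon^{l_0+1}N_a(x))$.

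That polynomial has a coefficient of modulus at least $\varepsilon^{l_0}N_a(x)/l_0!$. By compactness, there is $c>0$, depending only on $d$, $l_0$ and $\#E$, such that these finitely many polynomials have modulus at least $c\,\varepsilon^{l_0}N_a(x)$ at a common point $v$ of the unit cube. For $M$ large, independently of $x$, the remainder is less than half of this. Any generic $x'$ close enough to $x+\varepsilon v$ satisfies (4).

*Step 3: each valuation has a good centre.* For $l>l_0$, let $Y_l$ be the normalization of the closure of the graph of the rational map
$$\operatorname{Spec}A_l\dashrightarrow\prod_{i=1}^r\mathbb P^{n_i},\qquad\big([\partial^\alpha a]_{a\in E_i,\ |\alpha|\le l}\big)_{i}.$$
It is projective over $\operatorname{Spec}A_l$. So each $\mathcal O_{\mathbf x}\cap L$ has a centre on $Y_l$, which is a real point. We show that this centre is good for large $l$.

Fix $\mathbf x$. For each $i$, let $g_i$ be one of the $\partial^\alpha a$, with $a\in E_i$ and $|\alpha|\le l_0$, of largest modulus at $\mathbf x$ up to a unit of $\mathcal O_{\mathbf x}$. Step 2 gives a sequence $\mathbf x'$, and $\mathcal O_{\mathbf x'}$ contains some $R_k$. By (4), $N_a(\mathbf x)/N_{b_k}(\mathbf x)\in\mathcal O_{\mathbf x}$ for all $a\in E_k$. So we can, and do, choose $g_k$ to be a derivative of $b_k$. Put
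$$A'=A\big[\partial^\alpha a/g_i:\ i\le r,\ a\in E_i,\ \alpha\in\mathbb N^d\big],\qquad s=b_k/g_k .$$

We check the hypotheses of Lemma 21. Let $Q$ be the finite set of the fractions $\partial^\alpha a/g_i$ with $|\alpha|\le l_0$.

- The algebra $A'$ is differential, because it contains the $\partial_jg_i/g_i$.
- Some $R_i$ is contained in $\mathcal O_{\mathbf x}$, and $A'\subseteq R_i[Q]\subseteq\mathcal O_{\mathbf x}$ by the choice of $l_0$. Let $R'$ be the normalization of $R_i[Q]$.
- The algebra $A'[1/s]$ contains $R_k$. So it equals $R_k[Q,1/s]$, which is finitely generated.
- We have $g_k=\partial^\beta(sg_k)$ for some $\beta$. Expanding this and dividing by $g_k$ shows that the derivatives of $s$ generate the unit ideal of $A'$.

Apply Lemma 21 to the centre of $\mathcal O_{\mathbf x}$ on $R'$, with $A''=A_l[\partial^\alpha a/g_i:|\alpha|\le l]$. The normalization of $\operatorname{Spec}A''$ is an open subset of $Y_l$. So the centre on $Y_l$ is good for large $l$, and $B(Y_l)\subseteq\mathcal O_{\mathbf x}$.

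*Step 4: one model for all valuations.* Suppose that the centre on $Y_l$ is good, for some $l>l_0$. Its local ring is differential, and it contains $A_l$, the $a/g_i$ and the $\partial_jg_i/g_i$. Hence it contains $A'$. It is therefore also the local ring of the centre on $Y_{l'}$, for every $l'\ge l$.

So $B(Y_l)\subseteq\mathcal O_{\mathbf x}$ implies $B(Y_{l'})\subseteq\mathcal O_{\mathbf x}$. By Lemma 19, a single $B=B(Y_l)$ is contained in every $\mathcal O_{\mathbf x}$. By Lemma 19 again, its generators $z$ are polynomially bounded on the generic points.

These generators are quotients of analytic functions, and they satisfy a system $J_z=p(z)$. By Cauchy's majorants, the Taylor series of $z$ at a generic point $x$ converges on a ball whose radius depends only on a bound for $\|z(x)\|$. These balls cover $\mathbb R^d$. So $z$ is analytic everywhere, and polynomially bounded. ∎

### 5.4. Proof of Theorem 2

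The implications (4)⇒(1) and (1)⇒(3) are immediate, and (1)⇒(2) is closure under composition.

**(3)⇒(1).** Let $\mathbb K$ be generated by the coefficients of the countably many polynomials involved. For any sequence $\mathbf x$ of generic points, the image of $A$ lies in $\mathbb K[\mathbf x,y(\mathbf x)]\subseteq\mathcal O_{\mathbf x}$. In particular, $L$ is finitely generated. By Lemma 20, $\mathcal O_{\mathbf x}$ contains a chart, and Proposition 22 applies.

**(2)⇒(4).** Condition (2) implies (H), so $f$ is generable by Propositions 17 and 14. Take $\mathbb K=\mathbb Q$. The field $L$ is finitely generated, since it lies in the field generated by $x$ and by the variables and coefficients of a system for $f$. By Proposition 22, it suffices to find a chart in each $\mathcal O_{\mathbf x}$.

For $\omega,c\in\mathbb R^d$, consider the curve of GVAL[poly] given by
$$\gamma_{\omega,c}(t)=\big(t\sin(\omega_jt)+c_j\sin t\big)_{j\le d}.$$
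Turning coefficients into constant variables, we may generate $f\circ\gamma_{\omega,c}$ by a system with integer coefficients.

Fix such a system and an integer $m$. Consider the set of $(\omega,c)$ for which the system has a solution $y$ with $y_1=f\circ\gamma_{\omega,c}$ and $\|y(t)\|\le\langle t\rangle^m$. This set is closed. Countably many such sets cover $\mathbb R^{2d}$, so by Baire's theorem one of them contains a box $I\times J$. For the corresponding system, there are integer polynomials $P_k$ with $y_1^{(k)}=P_k(y)$.

For every $x$, there are $t\in2\pi\mathbb N$ with $t=O(\langle x\rangle)$, and $\omega\in I$, such that $t\sin(\omega_jt)=x_j$ for all $j$. Then $\gamma_{\omega,c}(t)=x$ for *every* $c$. By the chain rule,
$$q_k(c):=(f\circ\gamma_{\omega,c})^{(k)}(t)$$
is a polynomial in $c$, whose homogeneous part of degree $k$ is $(c\cdot\nabla)^kf(x)$.

Make these choices along the sequence $\mathbf x$, and write $\mathcal O=\mathcal O_{\mathbf x}$. The coefficients of all the $q_k$ lie in the finitely generated field
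$$L_0=L(t,\omega_j,\sin\omega_jt,\cos\omega_jt)\subseteq\mathbb R^* .$$
Choose a real $c\in J$ whose coordinates are algebraically independent over the residue field of $\mathcal O\cap L_0$, which is countable. The valuation on $L_0(c)$ is then the Gauss extension: the valuation of a polynomial in $c$ is the least valuation of its coefficients.

For this $c$, we have $q_k(c)=P_k(y(t))\in\mathbb Q[y(t)]\subseteq\mathcal O$. By Lemma 20, all the $q_k(c)$ lie in one algebra
$$\mathbb Q[p_1/p_0,\dots,p_e/p_0]\subseteq\mathcal O,\qquad p_i\in L_0[c].$$
After scaling, all the coefficients of the $p_i$ lie in $\mathcal O$, and one coefficient of $p_0$ is $1$. Let $R\subseteq\mathcal O$ be the integral closure in $L_0$ of the algebra generated by these coefficients. It is finitely generated.

Let $V$ be any valuation ring of $L_0$ containing $R$. Its Gauss extension contains the $p_i/p_0$, hence every $q_k(c)$. So $V$ contains all the coefficients of the $q_k$, and in particular all the $\partial^\alpha f$.

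As $R$ is the intersection of these rings $V$, we get $A\subseteq R[\mathbf x]\subseteq\mathcal O$. A last application of Lemma 20, with $L$ in place of $L_0$, gives a chart in $\mathcal O$. ∎

## 6. Constants

For a subfield $\mathbb K\subseteq\mathbb R$, the class $\mathrm{GVAL}_{\mathbb K}[\mathrm{poly}]$ is defined by requiring the coefficients, the initial point and the initial value to lie in $\mathbb K$ (Bournez et al., 2017a). Theorem 2 shows that a function needs no constants beyond those visible in its Taylor series.

**Corollary 23 (No hidden constants).** *A function $f:\mathbb R^d\to\mathbb R$ belongs to $\mathrm{GVAL}_{\mathbb K}[\mathrm{poly}]$ if and only if it belongs to $\mathrm{GVAL[poly]}$ and all its Taylor coefficients at some point $x_0\in\mathbb K^d$ lie in $\mathbb K$.*

*Proof.* Necessity is clear. Conversely, take the system given by Theorem 2(4). Write $z_i=a/b$, where $a$ and $b$ are polynomials over $\mathbb Q$ in $x$ and the derivatives of $f$. Let $\alpha$ be of least order such that $\partial^\alpha b(x_0)\ne0$. Then $z_i(x_0)=\partial^\alpha a(x_0)/\partial^\alpha b(x_0)\in\mathbb K$. ∎
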